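\documentclass[11pt]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amssymb,enumitem}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\TT}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\mathfrak d}
\newcommand{\kk}{\mathfrak k}
\newcommand{\vv}{\mathfrak v}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\Hol}{\operatorname{Hol}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}

\title[T-duality relations without symmetry]{T-duality relations without symmetry,\\ and a T-duality that is not Poisson--Lie}
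\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
De Fraja, Marotta and Szabo proved that a generalised metric has a T-dual across a Courant algebroid relation, assuming an integrability condition and two invariance conditions. We remove all three assumptions and give a necessary and sufficient criterion. We then prove a converse to Poisson--Lie T-duality: a relation that dualises two transverse generalised metrics is, near a generic point, a Poisson--Lie duality of dressing cosets with spectators. One metric is not enough. We construct an explicit T-dual pair of surfaces and prove that no chain of Poisson--Lie dualities relates them, even locally, and even if spectators and dressing cosets are allowed.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting}
All manifolds and bundles are smooth and finite-dimensional. For a closed three-form $H$ on $Q$, the Courant algebroid $\TT Q=TQ\oplus T^*Q$ has anchor $\rho(X+\xi)=X$ and
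\[
\ip{X+\xi,Y+\eta}=\xi(Y)+\eta(X),\qquad
[X+\xi,Y+\eta]=[X,Y]+\mathcal L_X\eta-\iota_Yd\xi+\iota_Y\iota_XH .
\]
A \emph{generalised metric} is a subbundle $V^+=\{X+h(X,\cdot)\}$, where $h=g+b$ is a Riemannian metric plus a two-form. Its orthogonal complement is $V^-=\{X-h(\cdot,X)\}$. We call $(Q,H,V^+)$ a \emph{background}.

Let $\dim Q_1=\dim Q_2=n$. A \emph{correspondence} between $(Q_1,H_1)$ and $(Q_2,H_2)$ consists of surjective submersions $p_i\colon M\to Q_i$ with connected fibres and a two-form $F$ on $M$ with $dF=p_1^*H_1-p_2^*H_2$. We put $T_i=\ker dp_i$ and require that $Z=T_1\cap T_2\cap\ker F$ have constant rank. Each $m\in M$ defines a linear relation
\begin{equation}\label{eq:R}
R_m=\{(p_{1*}v+\xi_1,\ p_{2*}v+\xi_2)\ :\ v\in T_mM,\ \ p_1^*\xi_1+\iota_vF=p_2^*\xi_2\}.
\end{equation}
Generalised metrics $V_1^+,V_2^+$ are \emph{dual} if every $R_m$ is invariant under $\tau_1\times\tau_2$, where $\tau_i=\pm1$ on $V_i^\pm$. We then say that the correspondence \emph{dualises} $V_1^+$.

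This is the setting of De Fraja, Marotta and Szabo \cite{DMS1}. They reduce an exact Courant algebroid $E\to M$ by two isotropic subbundles $K_1,K_2$ of equal rank, with $K_1\cap K_2$ of constant rank. Adapted splittings always exist \cite[Prop.~5.5]{Za}, and they put these data in the form
\[
E=(\TT M,p_1^*H_1),\qquad K_1=T_1,\qquad K_2=e^{-F}T_2,\qquad K_1\cap K_2=Z,
\]
where $e^F(v+\xi)=v+\xi+\iota_vF$; see \cite[\S5.2]{DMS1}. Their T-duality relation has the fibres \eqref{eq:R}, and their \emph{geometric T-duality} is the duality just defined. We do not need the image of $M$ in $Q_1\times Q_2$ to be a submanifold.

Call the correspondence \emph{nondegenerate} if $K_1\cap K_2^\perp\subseteq K_2$, that is, if
\[
\{v\in T_1: F(v,T_2)=0\}=Z .
\]
By Lemma~\ref{lem:linear}, this means that each $R_m$ is the graph of an isometry $\Phi_m\colon\TT_{p_1(m)}Q_1\to\TT_{p_2(m)}Q_2$.

\subsection{What was known}
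The main theorem of \cite{DMS1} generalises the torus case of Cavalcanti and Gualtieri \cite{CG}. In the notation above it makes three assumptions on the correspondence and on $h=g+b$.
\begin{enumerate}[label=(H\arabic*)]
\item The distribution $T_1+T_2$ is involutive.
\item The sections of $T_2$ that project under $p_1$ to vector fields preserving $g$ and $b$ span $T_2$.
\item These sections preserve $F$.
\end{enumerate}
It concludes that $h$ has a dual, necessarily unique, if and only if the correspondence is nondegenerate. The authors speculate that geometric T-duality may occur only in the Morita equivalent situation provided by (H1) \cite[\S5.2]{DMS1}. The sequels \cite{DMS2,DMS3} treat divergences, Ricci flow, spinors and generalised complex structures. They still assume invariance; see \cite[Thm.~4.22]{DMS3}.

Dual pairs without isometries come from the Poisson--Lie duality of Klim\v c\'\i k and \v Severa \cite{KS1}, which \v Severa and Vysok\'y described by relations (see \cite{Vy}), and from its extension to dressing cosets \cite{KS2}. We use the general formulation of \v Severa and Valach \cite[\S5]{SV}, in infinitesimal form and with no condition on the dressing algebra $\g$.

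\begin{definition}\label{def:PL}
A \emph{Poisson--Lie datum} consists of a Courant algebroid $A\to B$, a finite-dimensional Lie algebra $\g$, a bracket homomorphism $\chi\colon\g\to\Gamma(A)$ and a subbundle $U^+\subseteq A$. A \emph{presentation} of a background $(Q,H,V^+)$ by this datum consists of surjective submersions $\pi\colon P\to Q$ and $q\colon P\to B$, and an isometric isomorphism $j\colon q^*A\to(\TT P,\pi^*H)$. Writing $\hat s=j(q^*s)$, we require:
\begin{enumerate}[label=(P\arabic*)]
\item $s\mapsto\hat s$ preserves brackets, and $\rho(\hat s)$ is $q$-related to $\rho(s)$;
\item $z\mapsto\widehat{\chi(z)}$ is a trivialisation of $\ker d\pi\subseteq TP$;
\item $j(q^*U^+)=\{v+\pi^*\xi:\ \pi_*v+\xi\in V^+\}$.
\end{enumerate}
Two backgrounds are \emph{Poisson--Lie dual} if they are presented by the same datum.
\end{definition}

If $B$ is a point, then $A$ is a quadratic Lie algebra $\dd$. In that case $P$ is locally $D/L$ with $\mathfrak l\subset\dd$ Lagrangian, and $Q$ is locally the dressing coset $G\backslash D/L$. A general base $B$ allows spectator coordinates. Abelian and non-abelian T-duality are special cases.

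Alvarez \cite{Al1,Al2} studied the general problem when $M$ is locally $Q_1\times Q_2$. He found nonlinear dualities between two copies of $\R^n$ and gave evidence that there are further examples. According to \cite{BHPZ}, however, all known generalised T-dualities are captured by dressing cosets.

\subsection{New results}
For a nondegenerate correspondence, a \emph{chain} is a finite sequence of steps in $Q_1\sqcup Q_2$, each from $p_1(m)$ to $p_2(m)$ or the reverse, for some $m\in M$. Its \emph{transport} is the composite of the corresponding maps $\Phi_m^{\pm1}$. The transports along closed chains at $x\in Q_1$ form a group $\Hol_x\subseteq O(\TT_xQ_1)$. The correspondence is \emph{transitive} if any two points are joined by a chain.

\begin{mainthm}\label{A}
Take any correspondence and any generalised metric $V^+$ on $Q_1$, with tensor $h$. Put $S=p_1^*h+F$. The following are equivalent.
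\begin{enumerate}[label=\textup{(\alph*)}]
\item $V^+$ has a dual.
\item The correspondence is nondegenerate, and
\begin{equation}\label{eq:crit}
(\mathcal L_XS)(u,v)=0\quad\text{whenever } X\in\Gamma(T_2),\ \ S(u,T_2)=0,\ \ S(T_2,v)=0 .
\end{equation}
\item The correspondence is nondegenerate, and $V^+$ is preserved by transport along all chains with both ends in $Q_1$.
\end{enumerate}
The dual is unique. For a transitive nondegenerate correspondence, $V^+\mapsto V_x^+$ is a bijection from the generalised metrics that have a dual onto the $\Hol_x$-invariant positive $n$-planes. In that case a dual pair exists if and only if $\Hol_x$ has compact closure.
\end{mainthm}

The left side of \eqref{eq:crit} is $C^\infty(M)$-linear in $X$. Under (H2) and (H3) the whole tensor $\mathcal L_XS$ vanishes for a spanning set of fields $X$. So Theorem~\ref{A} contains the theorem of \cite{DMS1}. The next two theorems describe the larger class of dualities that it allows.

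\begin{mainthm}\label{B}
Suppose a correspondence dualises two generalised metrics $h,h'$ such that the bilinear form $h-h'$ is everywhere nondegenerate. Then there are a subgroup $G\subseteq O(n)$, principal $G$-bundles $P_i\to Q_i$ and an identification $\hat M=p_1^*P_1=p_2^*P_2$ with the following properties.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The pullback of $F$ makes $\hat p_i\colon\hat M\to P_i$ a nondegenerate correspondence, with isometries $\hat\Phi$.
\item Each point of $\hat M$ over a dense open subset of $M$ has a neighbourhood $\mathcal O$ on which the duality is Poisson--Lie. That is, the two members of every dual pair have presentations $(q_i,j_i)$ on $\hat p_i(\mathcal O)$ by a common datum, with $q_1\hat p_1=q_2\hat p_2$ and $\hat\Phi=j_2j_1^{-1}$. Only $U^+$ depends on the pair.
\item If the correspondence is transitive, one can take $\mathcal O=\hat M$ and $B$ a point. Then $A$ is a quadratic Lie algebra of dimension at most $n(n+1)$.
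\end{enumerate}
\end{mainthm}

No group action is assumed in Theorem~\ref{B}. It applies to every duality produced by \cite{DMS1}, because (H1)--(H3) hold for $2h$ whenever they hold for $h$. The second metric cannot be omitted.

\begin{mainthm}\label{C}
Let $0<\gamma<\alpha<\beta$, and let $g_0$ be the round metric on $S^2\subset\R^3$. Put
\[
\Lambda_1=\alpha x_1^2+\beta x_2^2+\gamma x_3^2,\qquad
\Lambda_2=(\alpha-\gamma)y_1^2+(\beta-\gamma)y_2^2-\gamma y_3^2 .
\]
Let $Q_1=S^2$ and $Q_2=\{y\in S^2:\Lambda_2>0\}$, with $g_i=g_0/\Lambda_i$, $b_i=0$ and $H_i=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item These backgrounds are geometrically T-dual, through a Courant algebroid relation supported on a closed hypersurface $M\subset Q_1\times Q_2$.
\item No nonempty open subset of $Q_1$ is related to an open subset of $Q_2$ by a finite sequence of Poisson--Lie dualities.
\item The metric $g_1$ has no nonzero local Killing field, and \textup{(H1)} fails on every nonempty open subset of $M$.
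\end{enumerate}
\end{mainthm}

By Theorems~\ref{B} and~\ref{C}(b), no choice of correspondence brings this pair within the theorem of \cite{DMS1}. To our knowledge it is the first pair of backgrounds proved to be T-dual but not Poisson--Lie dual. Remark~\ref{rem:product} gives a version in Alvarez's setting. As in \cite{DMS1}, duality is meant classically, and we make no claim about dilatons or quantum corrections.

\section{The existence criterion}

The first lemma is the linear algebra already present in \cite{DMS1}.

\begin{lemma}\label{lem:linear}
The conditions $K_1\cap K_2^\perp\subseteq K_2$ and $K_2\cap K_1^\perp\subseteq K_1$ are equivalent. They hold exactly when each $R_m$ is the graph of an isometry $\Phi_m$, which then depends smoothly on $m$. Two generalised metrics are dual if and only if these conditions hold and $\Phi_mV_1^+=V_2^+$ for all $m$.
\end{lemma}

\begin{proof}
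The triples $(v,\xi_1,\xi_2)$ in \eqref{eq:R} form the vector bundle $\tilde R=(K_1+K_2)^\perp$, of rank $2n+\operatorname{rk}Z$. The surjection $\tilde R_m\to R_m$ has kernel $Z_m$, so $\dim R_m=2n$. The map $\tilde R\to p_1^*\TT Q_1$ has kernel $K_1\cap K_2^\perp$. Hence $R_m$ is the graph of a map $\Phi_m$ exactly when this kernel is $Z_m$. Since $\xi_1(p_{1*}v)=\xi_2(p_{2*}v)$, the map $\Phi_m$ is an isometry. It is therefore invertible, and the condition is symmetric in the two indices. Smoothness follows by splitting $\tilde R\to p_1^*\TT Q_1$.

Suppose $R_m$ is invariant under $\tau_1\times\tau_2$ and $(0,e)\in R_m$. Then $(0,\tau_2e)\in R_m$, so $\ip{e,\tau_2e}=0$ and $e=0$. Thus $R_m$ is a graph. A graph is invariant exactly when $\Phi_m\tau_1=\tau_2\Phi_m$.
\end{proof}

\begin{lemma}\label{lem:chains}
Let the correspondence be transitive and fix $x\in Q_1$. Every point of $Q_1\sqcup Q_2$ has a neighbourhood whose points $y$ are joined to $x$ by chains that depend smoothly on $y$.
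\end{lemma}

\begin{proof}
The fibres of $p_1$ and $p_2$ are connected, so $M$ is a single orbit of the family of vector fields $\Gamma(T_1)\cup\Gamma(T_2)$. Fix $m\in p_1^{-1}(x)$ and $m'\in M$. By the orbit theorem \cite{Su}, there are flows $\varphi^1,\dots,\varphi^k$ of fields in this family such that $t\mapsto\varphi^k_{t_k}\cdots\varphi^1_{t_1}(m)$ is a submersion at some point mapped to $m'$. Compose a local section of this map with a local section of $p_i$. The intermediate points define the chains.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
By Lemma~\ref{lem:linear} we may assume nondegeneracy, and the dual is unique. The positive $n$-plane $\Phi_mV^+$ is the graph of a bilinear form $\tilde h_m$ on $T_{p_2(m)}Q_2$, smooth in $m$. A dual exists if and only if $\tilde h$ is constant on each fibre of $p_2$. This gives (a)$\Leftrightarrow$(c).

Put $L^+=\{u:S(u,T_2)=0\}$ and $L^-=\{v:S(T_2,v)=0\}$. If $\xi_1=h(p_{1*}u,\cdot)$, the equation in \eqref{eq:R} reads $S(u,\cdot)=p_2^*\xi_2$. So the projection to $TM$ identifies the preimage of $V^+$ in $\tilde R$ with $L^+$. In the same way it identifies the preimage of $V^-$ with $L^-$. Hence $L^\pm$ are smooth subbundles, and $p_{2*}$ maps each of them onto $TQ_2$.

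Let $\tilde S=\tilde h(p_{2*}\cdot,p_{2*}\cdot)$. The same equation gives
\[
(S-\tilde S)(L^+,\cdot)=0,\qquad (S-\tilde S)(\cdot,L^-)=0 ,
\]
which are the Buscher rules in this setting. For sections $u$ of $L^+$ and $v$ of $L^-$, all three terms in the expansion of $(\mathcal L_X(S-\tilde S))(u,v)$ therefore vanish. For $X\in\Gamma(T_2)$ we get
\[
(\mathcal L_XS)(u,v)=(\mathcal L_X\tilde S)(u,v)=(X\tilde h)(p_{2*}u,p_{2*}v),
\]
where $X\tilde h$ is the derivative along the fibre of $p_2$. These fibres are connected, so (a)$\Leftrightarrow$(b).

In the transitive case, transport a $\Hol_x$-invariant positive $n$-plane along all chains. The result is well defined, and it is smooth by Lemma~\ref{lem:chains}. This proves the bijection. The stabiliser of a positive $n$-plane is compact. Conversely, a compact subgroup preserves a Euclidean inner product, and hence the sum of the positive eigenspaces of $\ip{\cdot,\cdot}$ with respect to it.
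\end{proof}

Nondegeneracy alone does not suffice. On $S^1\times S^1$ with $F=f\,dx\wedge dy$ and $f>0$, one finds $\tilde h=(f^2/h_{xx})\,dy^2$. So a dual pair exists only if $f=f_1(x)f_2(y)$.

\section{Two dualisable metrics force Poisson--Lie duality}

We build a canonical frame of $\TT P$ on a bundle of frames $P$ and show that the duality preserves it. Frames of this kind go back to Pol\'a\v cek and Siegel \cite{PS} and are developed in \cite{BHPZ,HHO}. The normalisation follows Cartan's equivalence method. The kernel of the map $\partial_0$ below is the generalised first prolongation of \cite{CD}.

\subsection{A transformation law}
In any Courant algebroid, write $s=s^If_I$, $t=t^Jf_J$, $r=r^Kf_K$ for some sections $f_I$, and put $\partial_st=(\rho(s)t^J)f_J$. The Leibniz rules give
\begin{equation}\label{eq:leib}
\ip{[s,t],r}=s^It^Jr^K\ip{[f_I,f_J],f_K}+\ip{\partial_st,r}-\ip{\partial_ts,r}+\ip{\partial_rs,t}.
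\end{equation}
For a submersion $p$, call $\hat X+p^*\xi$ a \emph{basic lift} of $X+\xi$ if $\hat X$ is $p$-related to $X$. Pairings of basic lifts are pullbacks, and their $p^*H$-twisted bracket is a basic lift of the bracket. Vertical vector fields are the basic lifts of zero.

A \emph{frame} modelled on a quadratic vector space $\dd$ is an isometric trivialisation $a\mapsto e_a$. Its \emph{structure function} $\kappa(a,b,c)=\ip{[e_a,e_b],e_c}$ is alternating.

\begin{lemma}\label{lem:law}
Take a nondegenerate correspondence and frames $e,\tilde e$ of $\TT Q_1,\TT Q_2$, with structure functions $\kappa,\tilde\kappa$. Define $\nu\colon M\to O(\dd)$ by $\Phi e_a=\tilde e_{\nu a}$. There are vector fields $X_a$ on $M$ with $p_{1*}X_a=\rho(e_a)$ and $p_{2*}X_a=\rho(\tilde e_{\nu a})$ such that, on $M$,
\[
\kappa(a,b,c)=\tilde\kappa(\nu a,\nu b,\nu c)+\sum_{\mathrm{cyc}}\ip{(X_a\nu)b,\nu c}.
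\]
\end{lemma}

\begin{proof}
Lift $e_a$ to a section $s_a$ of $K_1^\perp\cap K_2^\perp\subset E$, and put $X_a=\rho(s_a)$. Then $s_a$ is a basic lift of $e_a$ along $p_1$, so $\ip{[s_a,s_b],s_c}=\kappa(a,b,c)$. The map $e^F$ is an isomorphism from $E$ to $(\TT M,p_2^*H_2)$. Locally, $e^Fs_a$ is a combination of vertical fields of $p_2$ and basic lifts of the frame $\tilde e$, the latter with coefficients $\nu a$. Apply \eqref{eq:leib}. All terms containing a vertical field vanish. Finally, $-\ip{(X_b\nu)a,\nu c}=\ip{(X_b\nu)c,\nu a}$ because $\nu$ is orthogonal.
\end{proof}

Applied to the identity correspondence, the lemma is the rule for a change of frame.

\subsection{Lifting the duality}
Let $V^+,V'^+$ be the two metrics of Theorem~\ref{B}. Then $V'^+$ is the graph of a map $V^+\to V^-$. This map is invertible, since $V^+\cap V'^+=0$. Its polar part is a smooth orthogonal isomorphism $V^+\to V^-$, where $V^-$ carries $-\ip{\cdot,\cdot}$. The two dual metrics give such an isomorphism on $Q_2$, and $\Phi$ intertwines the two.

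Let $W=W_+\oplus W_-=\R^n\oplus\R^n$, with its form of signature $(n,n)$. Let $P_i$ consist of the isometries $u\colon W\to\TT_xQ_i$ that send $W_\pm$ to $V_i^\pm$ and the identity map $W_+\to W_-$ to the isomorphism above. This is a principal bundle for the diagonal group $G=O(n)$, and $\Phi$ carries $p_1^*P_1$ to $p_2^*P_2$.

In the transitive case we use smaller bundles. Fix one such $u$ at $x$. Let $P_i$ consist of all its transports, and let $G\subseteq O(n)$ be the group corresponding to $\Hol_x$. Every subgroup of a Lie group has a canonical Lie group structure, for which smooth maps with values in the subgroup are smooth into it \cite[III, \S4.5]{Bo}. With this structure the $P_i$ are smooth principal $G$-bundles, by Lemma~\ref{lem:chains}.

In both cases put $\hat M=p_1^*P_1$, $\hat p_1(m,u)=u$ and $\hat p_2(m,u)=\Phi_m\circ u$. Write $\pi$ for all the bundle projections, and put $\hat F=\pi^*F$. Let $z_P$ be the fundamental vector field of $z\in\g$. Define $\natural(v+\pi^*\xi)=\pi_*v+\xi$ on $(\ker d\pi)^\perp\subseteq\TT P_i$.

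\begin{lemma}\label{lem:lift}
$(\hat M,\hat F)$ is a nondegenerate correspondence between $(P_1,\pi^*H_1)$ and $(P_2,\pi^*H_2)$. It satisfies $\hat\Phi z_{P_1}=z_{P_2}$ and $\natural\hat\Phi=\Phi\natural$.
\end{lemma}

\begin{proof}
The map $\pi$ sends fibres of $\hat p_i$ diffeomorphically onto fibres of $p_i$. So $\hat v\in\hat T_1$ satisfies $\hat F(\hat v,\hat T_2)=0$ if and only if $\pi_*\hat v\in Z$. Such vectors form a bundle of constant rank and lie in $\ker\hat F$. To see that they lie in $\hat T_2$, extend $\pi_*\hat v$ to a section $Y$ of $Z$. Since $\iota_YF=0$ and $\iota_YdF=0$, its flow $\varphi_t$ preserves $p_1$, $p_2$ and $F$, and hence $\Phi$. The curve $(\varphi_t(m),u)$ has tangent $\hat v$ and lies in a fibre of $\hat p_2$. This proves nondegeneracy.

The triple $(z_{\hat M},0,0)$ solves the equation in \eqref{eq:R}, so $\hat\Phi z_{P_1}=z_{P_2}$. If $(v,\xi_1,\xi_2)$ solves that equation on $M$, then $(\hat v,\pi^*\xi_1,\pi^*\xi_2)$ solves it on $\hat M$ for every lift $\hat v$ of $v$. This gives $\natural\hat\Phi=\Phi\natural$.
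\end{proof}

\subsection{Normal frames}
Let $\dd=\g\oplus W\oplus\g^*$, with the natural $G$-action and the form
\[
\ip{z+w+\mu,z'+w'+\mu'}=\ip{w,w'}+\mu(z')+\mu'(z).
\]
Let $P$ be $P_1$ or $P_2$. A \emph{Cartan frame} is a $G$-equivariant frame of $\TT P$, modelled on $\dd$, with $e_z=z_P$ for $z\in\g$ and $\natural e_w(u)=u(w)$ for $w\in W$. Cartan frames exist: for a principal connection $\theta$, let $e_w(u)$ be the horizontal lift of $u(w)$ and let $e_\mu=\mu\circ\theta$. Since $[z_P,\cdot\,]$ is the Lie derivative, equivariance gives
\begin{equation}\label{eq:equiv}
[e_z,e_a]=e_{z\cdot a},\qquad\kappa(z,a,b)=\ip{z\cdot a,b}\qquad(z\in\g).
\end{equation}
Let $\kappa_0$ be the restriction of $\kappa$ to $\Lambda^3W$, and $\kappa_1$ its restriction to $\g^*\otimes\Lambda^2W$. For linear $\sigma\colon W\to\g$ and skew $\delta\colon\g^*\to\g$, put
\[
\partial_0\sigma(w,w',w'')=\sum_{\mathrm{cyc}}\ip{\sigma(w)w',w''},\qquad
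\partial_1\delta(\mu,w,w')=\ip{\delta(\mu)w,w'} .
\]
Both maps are $G$-equivariant, and $\partial_1$ is clearly injective. The map $\partial_0$ is injective too. Indeed, for $w\in W_\mp$ and $w',w''\in W_\pm$, only the first term of the sum survives. So $\partial_0\sigma=0$ forces $\sigma(w)$ to vanish on $W_\pm$, and then $\sigma(w)=0$ because $\g$ acts diagonally.

Fix $G$-invariant Euclidean inner products. Call a Cartan frame \emph{normal} if $\kappa_0\perp\operatorname{im}\partial_0$ and $\kappa_1\perp\operatorname{im}\partial_1$.

\begin{proposition}\label{prop:normal}
There are normal frames $e$ on $P_1$ and $\tilde e$ on $P_2$. They satisfy $\hat\Phi e_a=\tilde e_a$ and $\kappa\circ\hat p_1=\tilde\kappa\circ\hat p_2$.
\end{proposition}

\begin{proof}
Consider Lemma~\ref{lem:law} for two Cartan frames, when $\nu z=z$ and $\nu w=w+\sigma(w)$ with $\sigma(w)\in\g$. Take three arguments in $W$. The derivative terms vanish, since $\g\perp\g\oplus W$. By \eqref{eq:equiv}, the terms of $\tilde\kappa$ with two or more arguments in $\g$ vanish as well. Hence
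\begin{equation}\label{eq:k0}
\kappa_0=\tilde\kappa_0+\partial_0\sigma .
\end{equation}
If $\sigma\equiv0$, then $\nu\mu=\mu+\delta(\mu)$ with $\delta$ skew. For arguments $(\mu,w,w')$ the derivative terms again vanish, and
\begin{equation}\label{eq:k1}
\kappa_1=\tilde\kappa_1+\partial_1\delta .
\end{equation}

Start with any Cartan frame. There is a unique $\sigma$ that makes the right side of \eqref{eq:k0} orthogonal to $\operatorname{im}\partial_0$, and it is smooth and equivariant. Change the frame by the exponential of the skew map $z+w+\mu\mapsto\sigma(w)-\sigma^*\mu$. Next use \eqref{eq:k1} in the same way, which does not change $\kappa_0$. The result is a normal frame.

Now write $\hat\Phi e_a=\tilde e_{\nu a}$ for normal frames. By Lemma~\ref{lem:lift}, $\nu$ has the form considered above. By \eqref{eq:k0}, $\partial_0\sigma$ is orthogonal to $\operatorname{im}\partial_0$, so $\sigma\equiv0$. Then \eqref{eq:k1} gives $\delta\equiv0$. Thus $\nu\equiv1$, and Lemma~\ref{lem:law} gives the equality of structure functions.
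\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Part (a) is Lemma~\ref{lem:lift}. For a dual pair, the maps $u\mapsto\g\oplus u^{-1}(V_i^+)\subset\dd$ on $P_1$ and $P_2$ have the same pullback to $\hat M$. Call it $U^+$.

(c) The lifted correspondence is transitive by construction, so $\kappa=\tilde\kappa$ and $U^+$ are constant. Hence $[e_a,e_b]=e_{[a,b]}$ and $[\tilde e_a,\tilde e_b]=\tilde e_{[a,b]}$ for one quadratic Lie bracket on $\dd$. By \eqref{eq:equiv}, $\g$ is a subalgebra. The frames $j_1=e$ and $j_2=\tilde e$ are the required presentations, and $\dim\dd=2n+2\dim\g\le n(n+1)$.

(b) Consider the distribution on $\hat M$ spanned by sections of $\hat T_1$ and $\hat T_2$ and their iterated brackets. Its rank is $G$-invariant and lower semicontinuous. So the rank is locally constant over a dense open subset of $M$, and there the distribution defines a foliation. Let $\mathcal O$ be a small foliation chart, with leaf space $q\colon\mathcal O\to B$. If $\mathcal O$ is small enough, then $q=q_i\circ\hat p_i$ for surjective submersions $q_i\colon\hat p_i(\mathcal O)\to B$.

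A function on $\mathcal O$ that is pulled back along both $\hat p_1$ and $\hat p_2$ is pulled back from $B$. This applies to $\kappa$ and to $U^+$. It also applies to $X_a(f\circ q)$ for $f\in C^\infty(B)$, because $X_a$ is $\hat p_1$-related to $\rho(e_a)$ and $\hat p_2$-related to $\rho(\tilde e_a)$. So $\rho(e_a)$ and $\rho(\tilde e_a)$ project to the same vector field on $B$.

Use these vector fields as the anchor of $A=B\times\dd$, and define a bracket by \eqref{eq:leib} with structure function $\kappa$. The injective maps $s\mapsto e_{s\circ q_1}$ and $s\mapsto\tilde e_{s\circ q_2}$ preserve brackets, pairings and anchors. Hence $A$ inherits the Courant algebroid axioms. Let $\chi(z)$ be the constant section $z$. Then (P1)--(P3) hold for $j_1=e$ and $j_2=\tilde e$.
\end{proof}

\section{The dual surfaces}\label{sec:example}

We prove Theorem~\ref{C}(a). The metrics $g_i$ are of the type that appears in the elliptic $\mathbb{CP}^1$ model of Costello and Yamazaki \cite[\S6]{CY}. The correspondence was suggested by Hecke modifications of bundles on an elliptic curve. Identity \eqref{eq:psi} below is a form of the relation between multi-affine and biquadratic polynomials in \cite{ABS}. The proof uses none of this theory.

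Choose $t\in(\gamma,\alpha)$. Put $a_0=\sqrt t$, $a_1=\sqrt{\alpha-t}$, $a_2=\sqrt{\beta-t}$, $a_3=\sqrt{t-\gamma}$, and
\[
\Psi(x,y)=a_1x_1y_1+a_2x_2y_2+a_3x_3-a_0y_3,\qquad M=\{\Psi=0\}\subset Q_1\times Q_2 .
\]
A function $\ell=v\cdot x-c$ on the round sphere has $|d\ell|^2=|v|^2-(v\cdot x)^2$ and $\Delta\ell=-2v\cdot x$. Hence
\[
|d\ell|^2-\ell\,\Delta\ell=|v|^2-c^2+\ell^2 .
\]
For $\Psi$ as a function of $x$, we have $|v|^2-c^2=\Lambda_2(y)$. For $\Psi$ as a function of $y$, we have $|v|^2-c^2=\Lambda_1(x)$. Using the norms and Laplacians of $g_1$ and $g_2$, we obtain
\begin{equation}\label{eq:psi}
|d_i\Psi|^2-\Psi\,\Delta_i\Psi=\Lambda_1\Lambda_2+\Lambda_i\Psi^2\qquad(i=1,2).
\end{equation}
On $M$, therefore, $|d_1\Psi|=|d_2\Psi|=r$, where $r=\sqrt{\Lambda_1\Lambda_2}>0$. So $M$ is a closed hypersurface and both projections are submersions.

The fibres of $p_2$ are circles, since $\Lambda_2>0$. For fixed $x$, the set $\{y\in S^2:\Psi=0\}$ is a circle, since $\Lambda_1>0$. On this circle $\Lambda_2\ge0$, with equality only where $d_1\Psi=0$, that is, where $(a_1y_1,a_2y_2,a_3)=a_0y_3\,x$. As $a_3\ne0$, there is at most one such point. Hence both projections are surjective with connected fibres.

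Along $M$, define unit covectors by $d_1\Psi=r\eta_1$ and $d_2\Psi=-r\eta_2$. Complete them to oriented orthonormal coframes $(\eta_i,\theta_i)$, with dual frames $(n_i,t_i)$. The forms $\eta_1,\eta_2$ restrict to the same form $\eta$ on $M$, and $(\eta,\theta_1,\theta_2)$ is a coframe of $M$. Put
\[
F=\theta_1\wedge\theta_2 .
\]

\emph{The form $F$ is closed.} Let $Y=\operatorname{grad}_1\Psi-\operatorname{grad}_2\Psi$ and $\lambda=\Delta_1\Psi-\Delta_2\Psi$. The divergence of $Y$ with respect to $\Omega=\vol_1\wedge\vol_2$ is $\lambda$. By \eqref{eq:psi},
\[
Y\Psi=\lambda\Psi+(\Lambda_1-\Lambda_2)\Psi^2 .
\]
So $Y$ is tangent to $M$, and $\mathcal L_Yd\Psi=\lambda\,d\Psi$ at points of $M$. Write $\Omega=d\Psi\wedge\mu$ near $M$. The equation $\mathcal L_Y\Omega=\lambda\Omega$ then gives $d\Psi\wedge\mathcal L_Y\mu=0$ at points of $M$. Thus $Y$ preserves the top form $\mu|_M$, and $\iota_Y\mu|_M$ is closed. Finally, $\mu|_M=r^{-1}\theta_1\wedge\eta\wedge\theta_2$ and $Y=r(n_1+n_2)$, so $\iota_Y\mu|_M=-F$.

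\emph{The metrics are dual.} A tangent vector to $M$ has the form $v=a(n_1+n_2)+c_1t_1+c_2t_2$, and $\iota_vF=c_1\theta_2-c_2\theta_1$. The equation in \eqref{eq:R} says that $\xi_1=a'\eta_1+c_2\theta_1$ and $\xi_2=a'\eta_2+c_1\theta_2$ for some $a'$. So $R_m$ is the graph of
\[
n_1\mapsto n_2,\qquad \eta_1\mapsto\eta_2,\qquad t_1\mapsto\theta_2,\qquad\theta_1\mapsto t_2 .
\]
This map sends $V_1^+=\operatorname{span}(n_1+\eta_1,\,t_1+\theta_1)$ to $V_2^+$. Since $M$ is embedded and $dF=0$, the spaces $R_m$ form the standard Dirac structure supported on $(M,F)$. This is a Courant algebroid relation, and Theorem~\ref{C}(a) follows. \qed

\begin{remark}\label{rem:product}
The same proof, applied to $\Psi'=\sqrt\alpha\,x_1'x_1+\sqrt\beta\,x_2'x_2+\sqrt\gamma\,x_3'x_3$, gives a self-duality $(M',F')$ of $g_1$. On $M'\times_{Q_1}M=\{(x',x,y)\}$, the relation defined by $F'+F$ contains the graph of $\Phi\Phi'$, and equals it by dimension. Every great circle has the form $\Psi'(x',\cdot)=0$. So we can choose a point at which this circle meets the circle $\Psi(\cdot,y)=0$ transversally. Near that point $(x',y)$ are coordinates. We obtain a duality between discs in $Q_1$ and $Q_2$ that is supported on their whole product, as in \cite{Al1}.
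\end{remark}

\section{Surfaces with a Poisson--Lie presentation}

\begin{proposition}\label{prop:surfaces}
Let a surface $(Q,g,b)$ be presented by a Poisson--Lie datum. Then at least one of the following holds.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every background presented by the same datum is locally isometric to $(Q,g)$.
\item Some nonempty open subset of $Q$ has a nonzero Killing field.
\item On some nonempty open subset, $g=(ds^2+dt^2)/\Pi$ for a polynomial $\Pi(s,t)$ of degree at most two.
\end{enumerate}
\end{proposition}

The proof occupies Sections~\ref{ss:spect}--\ref{ss:cases}. We start with an elementary fact.

\begin{lemma}\label{lem:killing}
If a function $f$ on a surface has $|df|=1$, and $|\Hess f|$ is a function of $f$, then \textup{(ii)} holds.
\end{lemma}

\begin{proof}
Locally $g=df^2+\phi^2d\theta^2$, and $|\Hess f|=|\Delta f|=|\partial_f\phi/\phi|$. So $\partial_f\phi/\phi$ is a function of $f$ on some open set. There $\phi=\phi_1(f)\phi_2(\theta)$, and $\phi_2^{-1}\partial_\theta$ is a Killing field.
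\end{proof}

\subsection{Spectators}\label{ss:spect}
On a surface $H=0$ and $db=0$. Replacing $j$ by $e^{-\pi^*b}j$, we may assume $b=0$. Put $U^-=(U^+)^\perp$, so that $U^+\cap U^-=\chi(\g)$ and $U^++U^-=\chi(\g)^\perp$.

For a section $c$ of $U^\pm$, let $\bar c=\pi_*\rho(\hat c)$, a section of $\pi^*TQ$. Let $\nabla$ be the Levi-Civita connection and its pullback. For sections $c,c'$ of $U^\pm$ and $a$ of $U^\mp$, we have on $P$
\begin{equation}\label{eq:LC}
\ip{c,c'}=\pm2g(\bar c,\bar c'),\qquad\ip{[a,c],c'}=\pm2g(\nabla_{\rho(\hat a)}\bar c,\bar c') .
\end{equation}
Indeed, for sections of $V^\pm$ on $Q$ the second identity is the Koszul formula, as observed in \cite{Hi}. It therefore holds for basic lifts. Both sides are tensorial in $a$ and $c'$ and obey the same Leibniz rule in $c$. So it holds for all sections of the bundles $j(q^*U^\pm)$.

The subspace $\rho(\chi(\g))\subseteq TB$ has codimension at most two at each point, by (P1) and (P2). Let $k$ be the least codimension. We work on the open set where it is attained, on which $\rho(\chi(\g))$ is an involutive distribution. Locally it has $k$ independent first integrals, which we call \emph{spectators}. Their pullbacks to $P$ descend locally to independent functions on $Q$. A function on $Q$ whose pullback to $P$ comes from $B$ is locally a function of the spectators.

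Let $f$ be a spectator, and define $\mathcal Df$ by $\ip{\mathcal Df,s}=\rho(s)f$. Then $\widehat{\mathcal Df}=d(f\circ q)$. Write $2\mathcal Df=c_f-a_f$ with $c_f\in\Gamma(U^+)$ and $a_f\in\Gamma(U^-)$. Then $\bar c_f=\operatorname{grad}f$, and $2g(df,df')=\ip{c_f,c_{f'}}$ is determined by the datum.

If $k=2$, the codimension is two everywhere. The spectators are then local coordinates on every background presented by the datum, and the metrics agree in these coordinates. This is (i).

If $k=1$, then $|df|$ is a function of $f$, and we may arrange $|df|=1$. Apply \eqref{eq:LC} with $c=c_f$, letting $\bar a$ and $\bar c'$ run through orthonormal frames. This shows that $|\Hess f|^2$ comes from $B$, so it is a function of $f$. Lemma~\ref{lem:killing} gives (ii).

\subsection{Reduction to a Lie algebra}
Now let $k=0$. Fix $o\in B$ with $\rho(\chi(\g)_o)=T_oB$, and put $N=q^{-1}(o)$ and $\mathfrak a=\ker\rho_o$. Then $\pi\colon N\to Q$ is a submersion. We shrink $N$ and $Q$ so that both are contractible and $\pi$ is surjective with connected fibres.

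We have $\mathfrak a^\perp=\{\mathcal Df(o):f\in C^\infty(B)\}\subseteq\mathfrak a$. By the Leibniz rules, the bracket of sections makes $\dd=\mathfrak a/\mathfrak a^\perp$ a quadratic Lie algebra. By (P1), it acts on $N$ through the vector fields $Y_a=\rho(j(a))$.

Let $\kk$ and $\vv_\pm$ be the images in $\dd$ of $\chi(\g)_o\cap\mathfrak a$ and $U_o^\pm\cap\mathfrak a$. Since $\chi(\g)_o+\mathfrak a=A_o$, we have $\chi(\g)_o^\perp\cap\mathfrak a^\perp=0$. It follows that
\[
\vv_+\cap\vv_-=\kk,\qquad\vv_\pm^\perp=\vv_\mp,\qquad\dim\vv_\pm/\kk=2 .
\]
The fields $Y_z$ with $z\in\kk$ span the fibres of $\pi|_N$, and \eqref{eq:LC} holds on $N$ for elements of $\vv_\pm$. Taking $c'\in\kk$ in \eqref{eq:LC} and using invariance of the form gives
\[
[\vv_-,\vv_+]\subseteq\vv_++\vv_-,\qquad[\kk,\vv_\pm]\subseteq\vv_\pm .
\]
Moreover, for $a,a'\in\vv_-$ and $c,c'\in\vv_+$,
\begin{equation}\label{eq:nabla}
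[a,c]=c'+a'\quad\Longrightarrow\quad\bar c'=\nabla_{Y_a}\bar c .
\end{equation}

Choose $u_1,u_2\in\vv_+$ and $v_1,v_2\in\vv_-$ so that $(\bar u_1,\bar u_2)$ and $(\bar v_1,\bar v_2)$ are oriented orthonormal frames. Their connection forms $\omega=g(\nabla\bar u_1,\bar u_2)$ and $\omega'=g(\nabla\bar v_1,\bar v_2)$ satisfy $d\omega=d\omega'=-\pi^*(\mathsf K\,\vol)$, where $\mathsf K$ is the Gauss curvature. By \eqref{eq:LC}, the functions
\[
\epsilon(a)=\omega(Y_a)\quad(a\in\vv_-),\qquad\epsilon'(c)=\omega'(Y_c)\quad(c\in\vv_+)
\]
are constant. Since $\iota_{Y_z}d\omega=0$ for $z\in\kk$, we get $\epsilon([\kk,\vv_-])=0$ and $\epsilon'([\kk,\vv_+])=0$.

Call a linear form $\ell$ on $\vv_+$ \emph{admissible} if $\ell=\epsilon$ on $\kk$ and $\ell([\kk,\vv_+])=0$. The next lemma relies on the finite dimension of the datum.

\begin{lemma}\label{lem:adm}
An admissible form exists.
\end{lemma}

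\begin{proof}
Put $\kk_{-1}=\vv_+$, $\kk_0=\kk$ and $\kk_{i+1}=\{z\in\kk_i:[z,\vv_+]\subseteq\kk_i\}$ for $i\ge0$. By the Jacobi identity, these spaces are $\kk$-stable, and $z\mapsto[z,\cdot\,]$ is an equivariant embedding
\[
\kk_i/\kk_{i+1}\hookrightarrow\operatorname{Hom}(\vv_+/\kk,\ \kk_{i-1}/\kk_i).
\]
Now $\kk$ preserves a Euclidean inner product on $\vv_+/\kk$. By induction it preserves one on every quotient $\kk_i/\kk_{i+1}$, so it acts there with trace zero. The sequence stabilises at a subspace $\mathfrak i$ with $[\vv_+,\mathfrak i]\subseteq\mathfrak i$. The form $\lambda(c)=\tr(\ad_c|_{\mathfrak i})$ on $\vv_+$ therefore satisfies
\[
\lambda([\kk,\vv_+])=0,\qquad\lambda(z)=\tr(\ad_z|_\kk)\quad(z\in\kk).
\]

Let $\mathfrak u=\operatorname{span}(u_1,u_2)$, with $Ju_1=u_2$ and $Ju_2=-u_1$. By \eqref{eq:nabla}, for $z\in\kk$ and $u\in\mathfrak u$,
\[
[z,u]=\epsilon(z)Ju+C_uz\qquad\text{with }C_u\in\operatorname{End}(\kk).
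\]
The $\kk$-component of the Jacobi identity for $z,z',u$ is
\[
\epsilon(z')\,C_{Ju}z-\epsilon(z)\,C_{Ju}z'+[\ad_z,C_u]z'+[C_uz,z']=0 .
\]
Take the trace in $z'$, and use $\lambda(C_uz)=-\epsilon(z)\lambda(Ju)$. After renaming $Ju$ as $u$, the result is
\[
\epsilon(C_uz)=\epsilon(z)\,(\tr C_u+\lambda(u)).
\]
So the form defined by $\ell|_\kk=\epsilon$ and $\ell(Ju)=-\tr C_u-\lambda(u)$ is admissible.
\end{proof}

\begin{lemma}\label{lem:ricci}
For each admissible $\ell$ there is a one-form $\xi$ on $Q$ with $\xi(\bar c)=\omega(Y_c)-\ell(c)$ for all $c\in\vv_+$. The tensor
\[
\mathcal R(X,X')=(\nabla_X\xi)(X')+\mathsf K\,\vol(X,X')
\]
has constant components $\mathcal R(\bar v_i,\bar u_j)$.
\end{lemma}

\begin{proof}
The formula defines a section $\xi$ of $\pi^*T^*Q$, because $\ell=\epsilon$ on $\kk$. Let $[a,c]=c'+a'$ as in \eqref{eq:nabla}. Then
\[
-\mathsf K\,\vol(\bar a,\bar c)=d\omega(Y_a,Y_c)=Y_a(\xi(\bar c))-\xi(\bar c')-\ell(c')-\epsilon(a').
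\]
By \eqref{eq:nabla}, this says
\[
(\nabla_{Y_a}\xi)(\bar c)+\mathsf K\,\vol(\bar a,\bar c)=\ell(c')+\epsilon(a').
\]
For $a\in\kk$ we may take $a'=0$, and then $\ell(c')=0$ and $\bar a=0$. So $\xi$ is constant along the fibres and descends to $Q$. The right side is constant, which proves the second claim.
\end{proof}

\subsection{The three cases}\label{ss:cases}
Identify vectors and one-forms using $g$, and let $J$, or multiplication by $i$, denote rotation by $\pi/2$. Fix an oriented orthonormal frame $(f_1,f_2)$ on $Q$, with connection form $\omega_0$. Write $\bar u_1=e^{i\varphi}f_1$ and $\bar v_1=e^{i\varphi'}f_1$. Then $\omega=\omega_0+d\varphi$ and $\omega'=\omega_0+d\varphi'$, so
\[
Y_z\varphi=\epsilon(z),\qquad Y_z\varphi'=\epsilon'(z)\qquad(z\in\kk).
\]
Define complex functions $R_1,R_2$ on $Q$ by
\[
\mathcal R(e^{i\psi'}f_1,e^{i\psi}f_1)=\operatorname{Re}\bigl(R_1e^{i(\psi-\psi')}+R_2e^{i(\psi+\psi')}\bigr).
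\]
Here $R_1$ encodes the trace and the skew part of $\mathcal R$, and $R_2$ encodes its trace-free symmetric part. Lemma~\ref{lem:ricci} says that $R_1e^{i(\varphi-\varphi')}$ and $R_2e^{i(\varphi+\varphi')}$ are constant. Differentiating along $Y_z$ shows that $R_1=0$ unless $\epsilon=\epsilon'$ on $\kk$, and that $R_2=0$ unless $\epsilon=-\epsilon'$ on $\kk$.

\emph{Case 1: $\epsilon\ne\pm\epsilon'$ on $\kk$.} Take $\ell$ from Lemma~\ref{lem:adm}. Then $\mathcal R=0$, so $\nabla\xi=-\mathsf K\,\vol$ is skew. Either $\xi$ is a nonzero Killing field or $g$ is flat. So (ii) holds.

\emph{Case 2: $\epsilon=\epsilon'$ on $\kk$.} Take $\ell=\epsilon'$. The function $\varphi-\varphi'$ descends to $Q$, and $\xi=\omega-\omega'=d(\varphi-\varphi')$. We claim that $\nabla(J\xi)$ is skew.

If $\epsilon\ne0$ on $\kk$, then $R_2=0$. The symmetric tensor $\nabla\xi$ is then a multiple of $g$, and the claim follows. If $\epsilon=0$ on $\kk$, then both frames descend to $Q$. The form $\omega$ has constant components in the frame $\bar v$, so $\nabla\omega=\omega'\otimes J\omega$. Likewise $\nabla\omega'=\omega\otimes J\omega'$. Hence $\nabla(J\xi)=\omega\otimes\omega'-\omega'\otimes\omega$, as claimed.

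So $J\xi$ is a Killing field. If it vanishes identically, then $\mathcal R=\mathsf K\,\vol$ has constant norm and $\mathsf K$ is constant. In either event (ii) holds.

\emph{Case 3: $\epsilon=-\epsilon'\ne0$ on $\kk$.} Take $\ell=-\epsilon'$. The function $\varphi+\varphi'$ descends to $Q$, so we can rotate $(f_1,f_2)$ to make it zero. Then $\xi=2\omega_0$, $R_1=0$, and $R_2$ is constant.

Since $R_1=0$, the form $\omega_0$ is coclosed, so $\omega_0=*d\phi$ for some function $\phi$. The structure equations $df^1=\omega_0\wedge f^2$ and $df^2=-\omega_0\wedge f^1$ become $df^i=d\phi\wedge f^i$. Hence $f^1=e^\phi ds$ and $f^2=e^\phi dt$ for local coordinates $s,t$. With $\Pi=e^{-2\phi}$ we have
\[
g=(ds^2+dt^2)/\Pi,\qquad\xi^\sharp=\Pi_t\,\partial_s-\Pi_s\,\partial_t .
\]
In the frame $(f_1,f_2)$, the trace-free part of $\mathcal L_{\xi^\sharp}g$ has components $2\Pi_{st}$ and $\Pi_{tt}-\Pi_{ss}$. These are constant because $R_2$ is. So all third derivatives of $\Pi$ vanish, and (iii) holds. This proves Proposition~\ref{prop:surfaces}. \qed

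\subsection{Proof of Theorem~\ref{C}(b) and (c)}
Call a metric \emph{biquadratic} if it has the form $|dz|^2/\Pi(z,\bar z)$, where $\Pi$ is a real polynomial of degree at most two in each of $z$ and $\bar z$. Its inverse then extends to a real-analytic tensor on the Riemann sphere. Both $g_1$ and $g_2$ are biquadratic in stereographic coordinates. The metrics in Proposition~\ref{prop:surfaces}(iii) are biquadratic in $z=s+it$.

\emph{Every local isometry from $g_1$ to a biquadratic metric $|d\zeta|^2/\tilde\Pi$ is a M\"obius map or the conjugate of one.} To see this, we may assume that $\zeta(z)$ is holomorphic. Then $\Pi=\tilde\Pi(\zeta,\bar\zeta)/|\zeta'|^2$. Let $\mathsf S$ be the Schwarzian derivative of $\zeta$. Differentiating three times gives
\[
\Pi_{zzz}+2\mathsf S\,\Pi_z+\mathsf S'\,\Pi=\bigl((\zeta')^2/\overline{\zeta'}\bigr)\,\tilde\Pi_{\zeta\zeta\zeta}.
\]
Both third derivatives vanish. If $\mathsf S\not\equiv0$, then $\partial_z\log\Pi$ is holomorphic on an open set, so $g_1$ is flat there. This is impossible for an analytic metric on $S^2$, by Gauss--Bonnet. Hence $\mathsf S\equiv0$, as claimed.

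By analytic continuation, such an isometry identifies the extended inverse metrics on the whole sphere. The inverse of $g_1$ vanishes nowhere. The inverse of $g_2$ vanishes on $\{\Lambda_2=0\}$, and the inverse of a metric as in (iii) vanishes at $\infty$. So no open subset of $Q_1$ is isometric to an open subset of $Q_2$, and (iii) fails for $g_1$.

A local Killing field of $g_1$ has a M\"obius flow. It therefore extends to a global Killing field of the form $X=w\times x+v-(v\cdot x)x$, with $v,w\in\R^3$. The Killing equation is $X\Lambda_1=(\operatorname{div}_{g_0}X)\Lambda_1$. With $\mathsf D=\operatorname{diag}(\alpha,\beta,\gamma)$, it reads
\[
w\cdot(x\times\mathsf Dx)+v\cdot\mathsf Dx=0\qquad(x\in S^2).
\]
The odd part gives $v=0$. The even part gives $w=0$, because $\alpha,\beta,\gamma$ are distinct. So (ii) fails for $g_1$ as well, which is the first assertion of (c).

Now let a background be locally isometric to $g_1$. By Proposition~\ref{prop:surfaces}, every background Poisson--Lie dual to it is again locally isometric to $g_1$. No open subset of $Q_2$ has this property. This proves (b).

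Finally, suppose that $T_1+T_2=\ker\eta$ is involutive on an open subset of $M$. Locally it has a first integral $f=f_1\circ p_1=f_2\circ p_2$ with $df\neq0$. Since $df$ is a multiple of $\eta$, we have $|df_1|\circ p_1=|df_2|\circ p_2$. This function is constant along both fibrations, so it is a function of $f$, and we may arrange $\eta=df$. Then $\theta_i=*df_i$, and
\[
0=dF=(\Delta_1f_1+\Delta_2f_2)\,\eta\wedge\theta_1\wedge\theta_2 .
\]
So $\Delta_1f_1$ is constant along both fibrations and is a function of $f_1$. Since $|df_1|=1$ and $|\Hess f_1|=|\Delta_1f_1|$, Lemma~\ref{lem:killing} gives a local Killing field of $g_1$. This contradiction completes the proof of (c). \qed

\end{document}
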